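\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}}
\newcommand{\caco}{\overline{\operatorname{aco}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\JJ}{\mathcal{J}}

\begin{document}

\title[Indices of convex hulls and Bochner spaces]{The James and Bourgain indices of convex hulls and Lebesgue--Bochner spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded subset $A$ of a Banach space having at least two points, we compute the James index of weak compactness of the closed convex hull of $A$. It is the least ordinal of the form $\omega^{\omega^\xi}$ which is not below the James index of $A$. This is a transfinite form of Krein's theorem, whose first level is Tu's theorem on super weakly compact sets. We also show that passing to the closed convex hull never changes the Bourgain $\ell_1$ index. Finally, for infinite dimensional $X$, we show that $L_p(X)$ has the same Bourgain $\ell_1$ index as $X$ when $1<p<\infty$, and the same Bourgain $c_0$ index when $1\leqslant p<\infty$.
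\end{abstract}

\maketitle

\section{Introduction}

Ordinal indices measure how strongly a Banach space has a property such as being reflexive, being Asplund, or containing no copy of $\ell_1$. Classical theorems say that these properties survive averaging, that is, the passage from a set to its closed convex hull or from $X$ to $L_p(X)$. The corresponding problem for an index is to find out how much averaging can increase it. For the Szlenk index, the optimal bound for $L_p(X)$ was found by H\'ajek and Schlumprecht \cite{HS}, and convex hulls were treated by Lancien, Proch\'azka, and Raja \cite{LPR} and in full generality by Causey \cite{CSz}. For the James index of weak compactness and the Bourgain indices, it is known that having index at most $\omega$ survives averaging, and so does having an ordinal index at all. As far as we know, the problem has remained open at the levels in between. We solve it for the James and $\ell_1$ indices of convex hulls and for the $\ell_1$ and $c_0$ indices of $L_p(X)$.

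We begin with the definitions. All Banach spaces are real, and none is assumed to be separable. A \emph{tree} on a set $\Lambda$ is a non-empty set $T$ of finite sequences in $\Lambda$ which is closed under taking initial segments. It is \emph{hereditary} if it is closed under taking subsequences. For $t\in T$, we declare that $\rho_T(t)\geqslant\alpha$ if for each $\beta<\alpha$, some proper extension $s\in T$ of $t$ satisfies $\rho_T(s)\geqslant\beta$. The \emph{rank} $\rho_T(t)$ is the largest such ordinal $\alpha$. It is $\infty$, which exceeds every ordinal, if all ordinals qualify. We put $\rho(T)=\rho_T(\varnothing)$. The usual order of $T$, defined by derived trees, is $o(T)=\rho(T)+1$.

Let $A$ be a non-empty, bounded subset of a Banach space $X$. For $\theta>0$, let $\JJ(A,\theta)$ be the tree of all finite sequences $(x_i)_{i=1}^n$ in $A$ such that
$$\operatorname{dist}\bigl(\co\{x_1,\ldots,x_m\},\co\{x_{m+1},\ldots,x_n\}\bigr)\geqslant\theta\qquad(1\leqslant m<n).$$
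The \emph{James index} of $A$ is $J(A)=\sup_{\theta>0}o(\JJ(A,\theta))$. It was introduced by Causey \cite{CJ} for images of unit balls under operators. By a theorem of James \cite{James}, $J(A)<\infty$ exactly when $A$ is relatively weakly compact. The condition $J(A)\leqslant\omega$ characterizes relative super weak compactness \cite{CCLTZ}.

For an ordinal $\alpha$, let $\Delta(\alpha)$ be the least ordinal of the form $\omega^{\omega^\xi}$ which is at least $\alpha$, and let $\Delta(\infty)=\infty$. Our principal result is the next theorem.

\begin{theorem}\label{krein}
If $A$ is a bounded subset of a Banach space and $A$ has at least two points, then
$$J(\cco A)=\Delta(J(A)).$$
Moreover, if $0<\theta'<\theta$ and $\rho(\JJ(\cco A,\theta))\geqslant\omega^{\omega^\xi}$, then $\rho(\JJ(A,\theta'))\geqslant\omega^{\omega^\xi}$.
\end{theorem}

Krein's theorem is the assertion that $J(A)<\infty$ implies $J(\cco A)<\infty$; see \cite{FHMZ} for a quantitative version. Tu \cite{Tu} proved that $J(A)\leqslant\omega$ implies $J(\cco A)\leqslant\omega$, also in a quantitative form (see \cite{GR} for another one). Causey \cite{CJ} proved that the operators with James index at most $\omega^{\omega^\xi}$ are closed under addition, which concerns averages of two sets. Theorem \ref{krein} allows arbitrarily long averages at every level, with an arbitrarily small loss in the separation constant. Together with the Krein--Milman theorem, it computes the index of a weakly compact, convex set from its extreme points.

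We turn to the indices of Bourgain \cite{Bo80}. For $\delta>0$, let $T_1(A,\delta)$ be the tree of finite sequences $(x_i)$ in $A$ such that $\|\sum a_ix_i\|\geqslant\delta\sum|a_i|$ for all scalars $(a_i)$. Put $I_1(A)=\sup_{\delta>0}o(T_1(A,\delta))$ and $I_1(X)=I_1(B_X)$. For $K\geqslant1$, let $T_\infty(X,K)$ be the tree of finite sequences in $X$ such that $\max|a_i|\leqslant\|\sum a_ix_i\|\leqslant K\max|a_i|$ for all scalars, and put $I_\infty(X)=\sup_Ko(T_\infty(X,K))$. We write $\caco A$ for the closed, absolutely convex hull of $A$. For the $\ell_1$ index no rounding occurs.

\begin{theorem}\label{hull}
For every non-empty, bounded subset $A$ of a Banach space,
$$I_1(\caco A)=I_1(\cco A)=I_1(A).$$
Moreover, if $0<\delta'<\delta$, $\xi\geqslant1$, and $\rho(T_1(\caco A,\delta))\geqslant\omega^\xi$, then $\rho(T_1(A,\delta'))\geqslant\omega^\xi$.
\end{theorem}

This refines Stegall's theorem that the convex hull of a weakly precompact set is weakly precompact (see \cite{Ro}). The proof rests on a transfinite version of Elton's theorem \cite{El}, which also applies to spaces of vector valued functions.

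\begin{theorem}\label{bochner}
Let $X$ be an infinite dimensional Banach space and let $\mu$ be a measure with $L_1(\mu)\neq\{0\}$.
\begin{enumerate}[(i)]
\item If $1<p<\infty$, then $I_1(L_p(\mu,X))=I_1(X)$.
\item If $1\leqslant p<\infty$, then $I_\infty(L_p(\mu,X))=I_\infty(X)$.
\end{enumerate}
\end{theorem}

Bourgain \cite{Bo79} and Pisier \cite{Pi} proved that $L_p(X)$, $1<p<\infty$, contains $\ell_1$ only if $X$ does. Kwapie\'n \cite{Kw} proved the analogous statement for $c_0$. These are the cases of Theorem \ref{bochner} in which the index is $\infty$. The cases in which it is $\omega$ say that non-trivial type and finite cotype pass to $L_p(X)$; see \cite{MP}. At intermediate levels, the estimates of \cite{CProx,BCFW} for direct sums and for sums of operators involve products of ordinals, whereas Theorem \ref{bochner} has no loss. We make no claim about the James index of $L_p(X)$.

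\section{Proofs of Theorems \ref{hull} and \ref{bochner}}

We write $|t|$ for the length of a sequence $t$, $s\cat t$ for concatenation, and $t|F$ for the subsequence of $t$ indexed by a set $F$. A map between trees is \emph{monotone} if it takes proper extensions to proper extensions.

Given a sequence $L=(L_k)$ in $\nn$, cut $\nn$ into consecutive intervals of lengths $L_1,L_2,\ldots$. An \emph{$L$-selection} of $t$ is a subsequence formed by choosing exactly one index from each of these intervals which is contained in $\{1,\ldots,|t|\}$. If $H$ is a tree on $\Lambda$, then $H[L]$ denotes the tree of all sequences in $\Lambda$ which have an $L$-selection in $H$.

Here are the elementary properties of ranks that we need.

\begin{proposition}\label{facts}
Let $S,T,H$ be trees and let $\gamma=\omega^\xi$.
\begin{enumerate}[(i)]
\item We have $\rho(S\cup T)=\max\{\rho(S),\rho(T)\}$. If $\pi:S\to T$ is monotone, then $\rho(S)\leqslant\rho(T)$.
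\item If $\pi:S\to T$ is monotone, preserves lengths, is onto, and has finite fibres, then $\rho(S)=\rho(T)$.
\item Suppose that a finite set $N(x)$ is attached to each letter $x$, and that for each $(x_i)\in T$ there is $(y_i)\in H$ with $y_i\in N(x_i)$ for all $i$. Then $\rho(T)\leqslant\rho(H)$.
\item If $\rho_T(t)\geqslant\gamma(\beta+1)$, then the tree $\{v:t\cat v\in T,\ \rho_T(t\cat v)\geqslant\gamma\beta\}$ has rank at least $\gamma$.
\item Suppose that $\rho(H)<\infty$. For $h\in H$, write $\rho_H(h)=\gamma\lambda(h)+r(h)$ with $r(h)<\gamma$. Then
$$H_h=\{v:h\cat v\in H,\ \lambda(h\cat v)=\lambda(h)\}$$
is a tree of rank less than $\gamma$. If $h\cat v\in H$ and $v\notin H_h$, then $\lambda(h\cat v)<\lambda(h)$.
\item If $\xi\geqslant1$ and $\rho(H[L])\geqslant\gamma$, then $\rho(H)\geqslant\gamma$.
\end{enumerate}
\end{proposition}

We call $\lambda(h)$ the \emph{$\gamma$-layer} of $h$.

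\begin{proof}
Items (i) and (iv) are immediate inductions. Item (v) holds because $r(h\cat v)$ strictly decreases along extensions in $H_h$.

For (ii), we show by induction on $\alpha$ that if $\rho_T(t)\geqslant\alpha$, then some $s\in\pi^{-1}(t)$ has rank at least $\alpha$. Given $\beta<\alpha$, choose a proper extension $t'$ of $t$ of rank at least $\beta$, and then $s'\in\pi^{-1}(t')$ of rank at least $\beta$. The initial segment of $s'$ of length $|t|$ lies in $\pi^{-1}(t)$ and has rank greater than $\beta$. Since $\pi^{-1}(t)$ is finite, its member of largest rank works. For (iii), apply (i) and (ii) to the tree of sequences $((x_i,y_i))$ with $(x_i)\in T$, $(y_i)\in H$, and $y_i\in N(x_i)$.

For (vi), suppose that $\rho(H)<\gamma$. Let $t\in H[L]$, and let $m$ be the length of its $L$-selections. Write the largest $\rho_H$-rank of an $L$-selection of $t$ in $H$ as $\alpha+n$, where $\alpha$ is zero or a limit and $n<\omega$. This ordinal does not increase when $t$ is extended, and it decreases whenever $m$ increases. Therefore
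$$\alpha+(L_1+\cdots+L_{m+n+1}-|t|)$$
strictly decreases along extensions. Hence $\rho(H[L])<\rho(H)+\omega\leqslant\gamma$.
\end{proof}

A \emph{weight} on a non-empty sequence $t$ is a probability measure on $\{1,\ldots,|t|\}$. The next statement is an ordinal version of Pt\'ak's lemma \cite{Pt}. It is a form of Causey's averaging theorem \cite[Section 4]{CSz}, which extends Schlumprecht's use \cite{Sch} of the repeated averages of \cite{AMT}. We give a direct proof of the form that we need.

\begin{lemma}\label{ptak}
Let $T,H$ be trees on the same set with $\rho(H)<\omega^\xi\leqslant\rho(T)$, and let $\ee>0$. Then there are a non-empty $t\in T$ and a weight $\nu$ on $t$ such that $\nu(F)<\ee$ whenever $t|F\in H$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. If $\xi=0$, then $H=\{\varnothing\}$ and any $t$ of length one works. If $\xi$ is a limit, then $\rho(H)<\omega^\zeta$ for some $\zeta<\xi$.

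Let $\xi=\zeta+1$ and $\gamma=\omega^\zeta$. Fix integers $k,n$ with $\rho(H)<\gamma k$ and $n>2k/\ee$. We choose sequences $t_1,\ldots,t_n$ with weights $\nu_1,\ldots,\nu_n$ so that $\rho_T(t_1\cat\cdots\cat t_j)\geqslant\gamma(n-j)$. At step $j$, let $H^j$ be the union of the trees $H_h$ over the finitely many subsequences $h\in H$ of $t_1\cat\cdots\cat t_{j-1}$. Then $\rho(H^j)<\gamma$. By Proposition \ref{facts}(iv) and the inductive hypothesis, we can choose $t_j$ and $\nu_j$ so that also $\nu_j(F)<\ee/2$ whenever $t_j|F\in H^j$.

Let $t=t_1\cat\cdots\cat t_n$ and let $\nu$ be the average of the $\nu_j$. If $t|F\in H$, then the $\gamma$-layer drops across each block in which $F$ has $\nu_j$-measure at least $\ee/2$. There are fewer than $k$ such blocks, so $\nu(F)\leqslant k/n+\ee/2<\ee$.
\end{proof}

Say that $H$ \emph{absorbs} $T$ if there is $\ee>0$ such that for every non-empty $t\in T$ and every weight $\nu$ on $t$, some $F$ satisfies $\nu(F)\geqslant\ee$ and $t|F\in H$.

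\begin{corollary}\label{absorb}
Let $T$ be a tree on $\Lambda$ with $\rho(T)\geqslant\omega^\xi$.
\begin{enumerate}[(i)]
\item If $H$ absorbs $T$, then $\rho(H)\geqslant\omega^\xi$.
\item If $T$ is hereditary and $\Lambda=\Lambda_1\cup\cdots\cup\Lambda_q$, then for some $i$, the members of $T$ with all terms in $\Lambda_i$ form a tree of rank at least $\omega^\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) restates Lemma \ref{ptak}. In (ii), the union of the $q$ trees absorbs $T$, with $\ee=1/q$.
\end{proof}

Below, $\epsilon=(\epsilon_i)$ denotes a sequence of independent, uniformly distributed signs. Let $R(A,\delta)$ be the tree of sequences $(x_i)_{i=1}^n$ in $A$ for which there is a function $\Phi:\{-1,1\}^n\to B_{X^*}$ with
$$|\EE\,\epsilon_i\Phi(\epsilon)(x_i)|\geqslant\delta\qquad(1\leqslant i\leqslant n).$$
Taking conditional expectations shows that $R(A,\delta)$ is hereditary. It contains $T_1(A,\delta)$, since for a member of the latter tree the Hahn--Banach theorem provides $\Phi(\epsilon)$ with $\epsilon_i\Phi(\epsilon)(x_i)\geqslant\delta$ for all $i$.

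The converse at the level of ranks is our version of Elton's theorem. For finite and infinite sequences, results of this kind are in \cite{El} and \cite{Bo79}. See \cite{AMMSW} for finite shattering results with no loss of scale.

\begin{lemma}\label{elton}
Let $A$ be bounded, $0<\delta'<\delta$, and $\xi\geqslant1$. If $\rho(R(A,\delta))\geqslant\omega^\xi$, then $\rho(T_1(A,\delta'))\geqslant\omega^\xi$.
\end{lemma}

\begin{proof}
We may assume that $A\subset B_X$. Put $\eta=\delta-\delta'$ and $\eta_k=4^{-k}\eta$, and fix integers $L_k\geqslant(k+2^{k+1})\eta_k^{-2}$. By Corollary \ref{absorb} and Proposition \ref{facts}(vi), it is enough to show that $T_1(A,\delta')[L]$ absorbs $R(A,\delta)$.

Fix $(x_i)_{i=1}^n\in R(A,\delta)$, a corresponding $\Phi$, and a weight $\nu$. For $F\subset\{1,\ldots,n\}$, let $\epsilon_F=\prod_{i\in F}\epsilon_i$ and $\phi_F=\EE\,\epsilon_F\Phi(\epsilon)$. Parseval's identity gives
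\begin{equation}\label{parseval}
\sum_F\phi_F(x_i)^2\leqslant1\qquad(1\leqslant i\leqslant n).
\end{equation}

We choose indices $i_1<i_2<\cdots$ from a shrinking set $U$, which is initially $\{1,\ldots,n\}$. Suppose that $S_{k-1}=\{i_1,\ldots,i_{k-1}\}$ has been chosen. If $|U|<L_k$, we stop. Otherwise, let $W_k$ consist of the first $L_k$ members of $U$. Say that $j\in W_k$ \emph{disturbs} an index $i\neq j$ if
$$|\phi_F(x_i)|>\eta_k\quad\text{for some $F$ with }j\in F\subset S_{k-1}\cup\{i,j\}.$$
For fixed $i$, different indices $j$ require different sets $F$. By \eqref{parseval}, each $i$ is therefore disturbed by at most $\eta_k^{-2}$ indices. Thus at least $2^{k+1}\eta_k^{-2}$ members of $W_k$ disturb no member of $S_{k-1}$. By averaging, one of them, which we call $i_k$, disturbs a set of $\nu$-measure at most $2^{-k-1}$. Remove this set and $W_k$ from $U$, and continue.

Let $W$ be the union of the sets $W_k$ and the final set $U$, and let $S$ be the set of all $i_k$. Then $\nu(W)\geqslant1/2$, and $(x_i)_{i\in S}$ is an $L$-selection of $(x_i)_{i\in W}$. It remains to show that this selection lies in $T_1(A,\delta')$.

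Fix $i\in S$. If $F\subset S$ and $\max(F\setminus\{i\})=i_k$, then $|\phi_F(x_i)|\leqslant\eta_k$, because $i_k$ did not disturb $i$. There are at most $2^k$ such sets $F$. Hence
$$\sum_{F\subset S,\ F\not\subset\{i\}}|\phi_F(x_i)|\leqslant\sum_k2^k\eta_k\leqslant\eta.$$
For every choice of signs on $S$, the functional $\sum_{F\subset S}\epsilon_F\phi_F$ is a conditional expectation of $\Phi$, so it lies in $B_{X^*}$. Its odd part $\Psi(\epsilon)=\sum_{F\subset S,\,|F|\text{ odd}}\epsilon_F\phi_F$ then lies in $B_{X^*}$ too, and
$$|\Psi(\epsilon)(x_i)-\epsilon_i\phi_{\{i\}}(x_i)|\leqslant\eta\qquad(i\in S).$$
Since $|\phi_{\{i\}}(x_i)|\geqslant\delta$, given scalars $(a_i)_{i\in S}$ we can choose the signs so that $\Psi(\epsilon)(\sum a_ix_i)\geqslant\delta'\sum|a_i|$.
\end{proof}

The next lemma is known for unit balls \cite{JO,CProx} and their images under operators \cite{BCFW}. Those arguments pass to block sequences, so they need a modification for general sets.

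\begin{lemma}\label{power}
If $A$ is bounded and spans an infinite dimensional space, then $I_1(A)$ is either $\infty$ or $\omega^\xi$ for some $\xi\geqslant1$.
\end{lemma}

\begin{proof}
Assume that $A\subset B_X$. Clearly $I_1(A)\geqslant\omega$. It suffices to show that if $\gamma=\omega^\zeta$ with $\zeta\geqslant1$ and $\rho(T_1(A,\delta))\geqslant\gamma$, then $I_1(A)>\gamma n$ for every $n\in\nn$. Note that $\delta\leqslant1$.

Let $E\subset X$ be a finite dimensional subspace. Let $T_E$ be the tree of sequences in $A$ with $\operatorname{dist}(\sum a_ix_i,E)\geqslant\frac{\delta}{2}\sum|a_i|$ for all scalars. Cover $2B_E$ by $q$ sets of diameter less than $\delta$, and split a member of $T_1(A,\delta)$ into $q+1$ subsequences according to the residue of the index modulo $q+1$. One of these lies in $T_E$. Otherwise, each has a linear combination with $\sum|a_i|=1$ at distance less than $\delta/2$ from $2B_E$. Two of these combinations are then less than $2\delta$ apart, which contradicts the lower $\ell_1$ estimate. Proposition \ref{facts}(vi), with $L_k=q+1$, now gives $\rho(T_E)\geqslant\gamma$.

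Put $\delta_1=\delta$ and $\delta_{n+1}=\delta_n\delta/5$. Let $(x_i)\in T_1(A,\delta_n)$, let $E$ be its span, and let $(y_j)\in T_E$. For $u=\sum a_ix_i+\sum b_jy_j$,
$$\|u\|\geqslant\frac{\delta}{2}\sum|b_j|\quad\text{and}\quad\|u\|\geqslant\delta_n\sum|a_i|-\sum|b_j|.$$
So $(x_i)\cat(y_j)\in T_1(A,\delta_{n+1})$. Every member of $T_1(A,\delta_n)$ thus has rank at least $\gamma$ in $T_1(A,\delta_{n+1})$. By induction, $\rho(T_1(A,\delta_n))\geqslant\gamma n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
We start with the second statement. Put $\eta=(\delta-\delta')/2$. For each $x\in\caco A$, fix a finite set $N(x)\subset A$ whose absolutely convex hull is within $\eta$ of $x$. Let $(x_i)\in T_1(\caco A,\delta)\subset R(\caco A,\delta)$, with corresponding function $\Phi$. The functional $\phi_i=\EE\,\epsilon_i\Phi(\epsilon)$ lies in $B_{X^*}$ and $|\phi_i(x_i)|\geqslant\delta$. Hence $|\phi_i(y_i)|\geqslant\delta-\eta$ for some $y_i\in N(x_i)$, and $(y_i)\in R(A,\delta-\eta)$. Proposition \ref{facts}(iii) yields $\rho(R(A,\delta-\eta))\geqslant\omega^\xi$, and Lemma \ref{elton} applies.

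For the first statement, $I_1(A)\leqslant I_1(\cco A)\leqslant I_1(\caco A)$. If $A$ spans a space of finite dimension $d$, all three equal $d+1$. Otherwise, by Lemma \ref{power}, either $I_1(A)=\infty$ or $I_1(A)=\omega^\xi$ with $\xi\geqslant1$. In the latter case the second statement gives $I_1(\caco A)\leqslant\omega^\xi$.
\end{proof}

For the $c_0$ index we need a transfinite version of Bourgain's averaging theorem for $c_0$-sequences \cite{Bo78}. Let $R_\infty(X,K)$ be the hereditary tree of sequences $(u_i)$ of norm one vectors in $X$ with $\EE\|\sum\epsilon_iu_i\|\leqslant K$.

We use the Khintchine inequality $(\sum b_i^2)^{1/2}\leqslant2\EE|\sum\epsilon_ib_i|$ and two standard facts from \cite[Lemma 6.3 and Theorem 4.12]{LT}. For independent, finitely valued random vectors $Y_k$ in a Banach space,
$$\EE\Bigl\|\sum(Y_k-\EE Y_k)\Bigr\|\leqslant2\EE\Bigl\|\sum\epsilon_kY_k\Bigr\|.$$
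For a bounded set $B\subset\mathbb{R}^n$,
$$\EE\sup_{b\in B}\Bigl|\sum\epsilon_k|b_k|\Bigr|\leqslant2\EE\sup_{b\in B}\Bigl|\sum\epsilon_kb_k\Bigr|.$$

\begin{lemma}\label{czero}
If $\xi\geqslant1$ and $\rho(R_\infty(X,K))\geqslant\omega^\xi$, then $\rho(T_\infty(X,12K))\geqslant\omega^\xi$.
\end{lemma}

\begin{proof}
Let $T$ be the tree of sequences $(u_i)$ of norm one vectors with $\sum|\phi(u_i)|\leqslant6K$ for all $\phi\in B_{X^*}$, and let $L_k=4^k$. Given $(u_i)\in R_\infty(X,K)$, choose an $L$-selection $(u_{i_k})$ at random, with the $i_k$ independent and uniform in their intervals. For $\phi\in B_{X^*}$,
$$\EE|\phi(u_{i_k})|\leqslant2^{-k}\Bigl(\sum_i\phi(u_i)^2\Bigr)^{1/2}\leqslant2^{-k}\cdot2K.$$
Apply the two facts above to the functions $\phi\mapsto|\phi(u_{i_k})|$ in $\ell_\infty(B_{X^*})$. We obtain
$$\EE\sup_{\phi\in B_{X^*}}\sum_k|\phi(u_{i_k})|\leqslant2K+4\EE\Bigl\|\sum_k\epsilon_ku_{i_k}\Bigr\|\leqslant6K.$$
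Thus $R_\infty(X,K)\subset T[L]$, and $\rho(T)\geqslant\omega^\xi$.

Next we extract an almost diagonal submatrix at random, in the manner of \cite{BT}. Let $(u_i)\in T$ carry a weight $\nu$, and choose $\phi_i\in B_{X^*}$ with $\phi_i(u_i)=1$. Keep each index independently with probability $1/(24K)$. Let $F$ be the set of kept indices $i$ for which the sum of $|\phi_i(u_j)|$ over the kept $j\neq i$ is at most $1/2$. By Markov's inequality, each $i$ lies in $F$ with probability at least $1/(48K)$. So $\nu(F)\geqslant1/(48K)$ for some outcome. For any scalars,
$$\frac12\max_{i\in F}|a_i|\leqslant\Bigl\|\sum_{i\in F}a_iu_i\Bigr\|\leqslant6K\max_{i\in F}|a_i|.$$
The tree $\{(u_i):(2u_i)\in T_\infty(X,12K)\}$ therefore absorbs $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bochner}]
The space $X$ embeds into $L_p(\mu,X)$. Each of $I_1(X)$ and $I_\infty(X)$ is either $\infty$ or $\omega^\xi$ with $\xi\geqslant1$ \cite{JO,CProx}. It therefore suffices to prove that if the index of $L_p(\mu,X)$ exceeds $\omega^\xi$, where $\xi\geqslant1$, then so does that of $X$.

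For a simple function $f$, let $N(f)$ be the finite set of normalized non-zero values of $f$. For a tree $H$ on $X$, let $\widetilde H$ be the tree of sequences $(f_i)$ of simple functions such that $(u_i)\in H$ for some $u_i\in N(f_i)$. By Proposition \ref{facts}(iii), $\rho(\widetilde H)\leqslant\rho(H)$.

(i) By approximation, there is $\delta>0$ such that the tree $T$ of sequences of simple functions in $T_1(B_{L_p(\mu,X)},\delta)$ has rank at least $\omega^\xi$. Let $(f_i)\in T$ carry a weight $(\nu_i)$, and put $g(z)=(\sum\nu_i\|f_i(z)\|^p)^{1/p}$. Then
$$\int\EE\Bigl\|\sum\epsilon_i\nu_if_i(z)\Bigr\|^p\,d\mu(z)\geqslant\delta^p\geqslant\delta^p\int g^p\,d\mu.$$
Hence there is $z$ with $g(z)>0$ such that the vectors $y_i=f_i(z)/g(z)$ satisfy $\EE\|\sum\epsilon_i\nu_iy_i\|^p\geqslant\delta^p$. Since $\sum\nu_i\|y_i\|^p=1$, we have $\|\sum\epsilon_i\nu_iy_i\|\leqslant1$. Consequently $\EE\|\sum\epsilon_i\nu_iy_i\|\geqslant\delta^p$.

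Let $\Phi(\epsilon)\in B_{X^*}$ norm $\sum\epsilon_i\nu_iy_i$, and put $c_i=\EE\,\epsilon_i\Phi(\epsilon)(y_i)$. Then $c_i\leqslant\|y_i\|$ and $\sum\nu_ic_i\geqslant\delta^p$. Put $\delta_1=\delta^p/2$ and $F=\{i:c_i>\delta_1\|y_i\|\}$. By H\"older's inequality,
$$\delta_1\leqslant\sum_{i\in F}\nu_i\|y_i\|\leqslant\nu(F)^{1-1/p}.$$
Also, $(y_i/\|y_i\|)_{i\in F}$ belongs to $H=R(B_X,\delta_1)$. Thus $\widetilde H$ absorbs $T$, and $\rho(H)\geqslant\omega^\xi$. Lemma \ref{elton} gives $I_1(X)>\omega^\xi$.

(ii) Replace the $i$-th term of each sequence in a $c_0$-tree by twice a simple function within $2^{-i}$ of it. This shows that for some $K$, the tree $T$ of sequences of simple functions with $\|f_i\|\geqslant1$ and $\max_\epsilon\|\sum\epsilon_if_i\|\leqslant K$ has rank at least $\omega^\xi$. Let $(f_i)\in T$ carry a weight $(\nu_i)$, and put $g(z)=(\EE\|\sum\epsilon_if_i(z)\|^p)^{1/p}$. Then $\|f_i(z)\|\leqslant g(z)$ and
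$$\int g^p\,d\mu\leqslant K^p\leqslant K^p\int\sum\nu_i\|f_i(z)\|^p\,d\mu(z).$$
Choose $z$ with $g(z)>0$ and $\sum\nu_i\|f_i(z)\|^p\geqslant K^{-p}g(z)^p$. The set $F=\{i:\|f_i(z)\|\geqslant g(z)/(2K)\}$ satisfies
$$\nu(F)\geqslant K^{-p}-(2K)^{-p}\geqslant K^{-p}/2.$$
By Kahane's contraction principle, $(f_i(z)/\|f_i(z)\|)_{i\in F}$ belongs to $H=R_\infty(X,2K)$. Again $\widetilde H$ absorbs $T$, and Lemma \ref{czero} gives $I_\infty(X)>\omega^\xi$.
\end{proof}

\section{A combinatorial selection theorem}

Convex separation is a condition on pairs of positions in a sequence. For sums of two operators, Causey \cite{CJ} dealt with it by a Ramsey theorem for pairs in trees of rank $\omega^{\omega^\xi}$, later refined in \cite{CD}. That theorem gives no control over which colour becomes homogeneous. For convex hulls we need a prescribed colour, and this section provides a density theorem which delivers it.

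For a partially ordered set $P$, let $\ch(P)$ be the hereditary tree of finite, strictly increasing sequences in $P$, and put $\rho(P)=\rho(\ch(P))$. The rank of a non-empty member of $\ch(P)$ depends only on its last term. If $T$ is a tree and $P=T\setminus\{\varnothing\}$ is ordered by extension, then $\rho(P)=\rho(T)$.

Fix numbers $a,b$ with
$$c:=a+b-1>0.$$
A \emph{system} consists of a partially ordered set $P$, a finite probability space $(\Omega_t,\mu_t)$ for each $t\in P$, and a set $E(s,t)\subset\Omega_t$ for each ordered pair of distinct, comparable elements $s,t$. We require that
$$\mu_t(E(s,t))\geqslant a\quad\text{if }s<t,\qquad\mu_t(E(s,t))\geqslant b\quad\text{if }s>t.$$
A \emph{point} is a pair $(t,y)$ with $y\in\Omega_t$. A sequence of points $((t_i,y_i))_{i=1}^n$ is \emph{coherent} if $t_1<\cdots<t_n$ and $y_i\in E(t_j,t_i)$ whenever $i\neq j$.

\begin{theorem}\label{selection}
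If $P$ is a system and $\rho(P)\geqslant\omega^{\omega^\xi}$, then the tree of coherent sequences has rank at least $\omega^{\omega^\xi}$.
\end{theorem}

The induction requires a stronger statement, for which we introduce some terminology. A \emph{field} on $P$ is a set $V$ of points, and its fibre over $t$ is $V_t=\{y:(t,y)\in V\}$. Let $G(V)$ be the hereditary tree of coherent sequences in $V$. We call $V$ \emph{$\alpha$-small} if $\rho(G(V))<\omega^\alpha$. In particular, $0$-small means empty. By Corollary \ref{absorb}(ii), a finite union of $\alpha$-small fields is $\alpha$-small.

A \emph{refinement} of $P$ is a partially ordered set $Q$ with a strictly increasing map $\pi:Q\to P$. We make it a system by pulling back the probability spaces and the sets $E(s,t)$ along $\pi$. Fields on $P$ are pulled back too, and keep their names. Subsets of $P$ are refinements, and so are refinements of refinements. By Proposition \ref{facts}(i), an $\alpha$-small field remains $\alpha$-small on every refinement.

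For an ordinal $\gamma\geqslant1$, consider the following assertion.

\medskip
\noindent$(*_\gamma)$ \emph{Let $0<d<c$, let $P$ be a system with $\rho(P)\geqslant\omega^{\zeta+\gamma}$, and let $V^1,\ldots,V^N$ be fields such that $V^i$ is $(\alpha_i+\gamma)$-small. Then there are a refinement $Q$ with $\rho(Q)\geqslant\omega^\zeta$ and a field $D$ on $Q$ such that $\mu_t(D_t)\geqslant d$ for every $t\in Q$, and $V^i\cap D$ is $\alpha_i$-small for every $i$.}
\medskip

Thus, in exchange for lowering the exponent of $P$, we may lower the exponents of finitely many fields at once on a set of measure almost $c$. It is essential that $c$ does not depend on $\gamma$.

\begin{proposition}\label{descent}
The assertion $(*_{\omega^\xi})$ holds for every ordinal $\xi$.
\end{proposition}

Most of the work is in the base case, whose proof is deferred to Section \ref{technical}.

\begin{lemma}\label{base}
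The assertion $(*_1)$ holds.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{descent}]
We use induction on $\xi$, starting from Lemma \ref{base}. If $\xi$ is a limit, there is $\xi'<\xi$ such that every $V^i$ is $(\alpha_i+\omega^{\xi'})$-small, and we apply $(*_{\omega^{\xi'}})$.

Now let $\gamma=\omega^\xi$, assume $(*_\gamma)$, and suppose that the hypotheses of $(*_{\gamma\omega})$ hold. Choose $k\in\nn$ such that every $V^i$ is $(\alpha_i+\gamma k)$-small. Fix $d'\in(d,c)$ and $n\in\nn$ with $k/n\leqslant d'-d$. We construct successive refinements $Q_0=P,Q_1,\ldots,Q_n$ with $\rho(Q_j)\geqslant\omega^{\zeta+\gamma(n-j)}$, and fields $D^j$ on $Q_j$ whose fibres all have measure at least $d'$. We require that, on $Q_j$,
$$V^i\cap\bigcap_{l\in F}D^l\quad\text{is }(\alpha_i+\gamma(k-|F|))\text{-small}$$
for all $i$ and all $F\subset\{1,\ldots,j\}$ with $|F|\leqslant k$. To obtain $Q_j$ and $D^j$, apply $(*_\gamma)$ on $Q_{j-1}$ to the finitely many displayed fields with $F\subset\{1,\ldots,j-1\}$ and $|F|<k$.

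Let $Q=Q_n$, and let $D$ be the set of points lying in at least $k$ of the fields $D^j$. For $t\in Q$,
$$nd'\leqslant\sum_j\mu_t(D^j_t)\leqslant n\mu_t(D_t)+k,$$
so $\mu_t(D_t)\geqslant d$. Each $V^i\cap D$ is a finite union of displayed fields with $|F|=k$. Hence it is $\alpha_i$-small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selection}]
Suppose that the field $V^1$ of all points is $\omega^\xi$-small. Apply $(*_{\omega^\xi})$ with $\zeta=\alpha_1=0$ and $d=c/2$. We obtain a non-empty refinement with a field which is empty, yet has fibres of positive measure. This is impossible.
\end{proof}

\section{Proof of Theorem \ref{krein}}

Throughout this section we may assume, by scaling, that our sets lie in $B_X$. We first prove the quantitative part of the theorem.

\begin{proposition}\label{upper}
If $0<\theta'<\theta$ and $\rho(\JJ(\cco A,\theta))\geqslant\omega^{\omega^\xi}$, then $\rho(\JJ(A,\theta'))\geqslant\omega^{\omega^\xi}$.
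\end{proposition}

\begin{proof}
Put $\delta=(\theta-\theta')/4$ and $u=\lceil\theta'/\delta\rceil$, so that $\theta/\delta>u+3$. For each $x\in\cco A$, fix a finite set $N(x)\subset A$ and a probability measure $\sigma_x$ on it whose barycentre is within $\delta$ of $x$.

Let $(x_i)_{i=1}^n\in\JJ(\cco A,\theta)$. By the Hahn--Banach theorem, for each $m\leqslant n$ there are $\phi_m\in B_{X^*}$ and $r_m\in[-1,1]$ such that
\begin{equation}\label{witness}
\phi_m(x_i)\leqslant r_m\quad(i\leqslant m),\qquad\phi_m(x_i)\geqslant r_m+\theta\quad(i>m).
\end{equation}
For $m=n$ one may take $\phi_n=0$ and $r_n=0$. Any such choice defines an array of integers
$$M(m,i,y)=\Bigl\lfloor\frac{\phi_m(y)-r_m}{\delta}\Bigr\rfloor\qquad(m,i\leqslant n,\ y\in N(x_i)),$$
with $|M|\leqslant2/\delta+1$.

Let $S$ be the set of all pairs $((x_i),M)$ which arise in this way. We regard such a pair as a sequence whose $l$-th term records $x_l$ and the entries of $M$ with $\max\{m,i\}=l$. Then $S$ is a tree, and each $(x_i)$ carries only finitely many arrays. By Proposition \ref{facts}(ii), the set $P=S\setminus\{\varnothing\}$, ordered by extension, satisfies $\rho(P)\geqslant\omega^{\omega^\xi}$.

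Fix an integer $q\geqslant2/\delta+1+u$. If $t\in P$ has length $i$ and last vector $x_i$, let
$$\Omega_t=N(x_i)\times\{-q+1,\ldots,q\},$$
with the product $\mu_t$ of $\sigma_{x_i}$ and the uniform measure. Let $s\neq t$ be comparable with $t$ and have length $m$. The numbers $M(m,i,y)$ are recorded in the longer of $s$ and $t$. Define
$$E(s,t)=\begin{cases}\{(y,\tau):M(m,i,y)\geqslant\tau+u\}&\text{if }s<t,\\ \{(y,\tau):M(m,i,y)<\tau\}&\text{if }s>t.\end{cases}$$
By \eqref{witness}, the $\sigma_{x_i}$-mean $\overline M$ of $M(m,i,\cdot)$ is at least $\theta/\delta-2$ in the first case, and at most $1$ in the second. In the two cases, respectively,
$$\mu_t(E(s,t))=\frac{q+\overline M-u}{2q}\geqslant\frac{q+\theta/\delta-2-u}{2q}=:a,\qquad\mu_t(E(s,t))=\frac{q-\overline M}{2q}\geqslant\frac{q-1}{2q}=:b.$$
Since $a+b>1$, we have defined a system.

By Theorem \ref{selection} and Corollary \ref{absorb}(ii), there is a value of $\tau$ for which the coherent sequences $((t_l,(y_l,\tau)))_{l=1}^k$ form a tree of rank at least $\omega^{\omega^\xi}$. Given such a sequence, choose functionals as in \eqref{witness} which produce the array of $t_k$. Fix $l$ and put $m=|t_l|$. Coherence gives
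$$\phi_m(y_j)<r_m+\tau\delta\quad(j<l),\qquad\phi_m(y_j)\geqslant r_m+\tau\delta+\theta'\quad(j>l).$$
Using the odd values of $l$, we see that $(y_2,y_4,\ldots)\in\JJ(A,\theta')$. Proposition \ref{facts}(i) and (vi), with $L_k=2$, complete the proof.
\end{proof}

For the lower estimate we multiply a tree by itself inside a convex set.

\begin{lemma}\label{square}
If $C$ is bounded and convex and has at least two points, then $J(C)$ is either $\infty$ or of the form $\omega^{\omega^\xi}$.
\end{lemma}

\begin{proof}
Equally spaced points on a segment show that $J(C)\geqslant\omega$. We prove that $J(C)>\omega^\zeta$ implies $J(C)>\omega^{\zeta\cdot2}$. This suffices. Indeed, if $J(C)<\infty$, the least $\zeta$ with $J(C)\leqslant\omega^\zeta$ is then a power of $\omega$. It is $1$ or a limit, so $J(C)=\omega^\zeta$.

Let $\gamma=\omega^\zeta$ with $\zeta\geqslant1$, and suppose that $T=\JJ(C,\theta)$ has rank at least $\gamma$. Then $\theta\leqslant2$. Put
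$$\kappa=\theta/32,\qquad q=\lceil4/(\kappa\theta)\rceil,\qquad H=\JJ(C,\kappa^2\theta/4).$$
For $x\in C$ and a sequence $v=(y_i)$ in $C$, let $x*v=((1-\kappa)x+\kappa y_i)_i$. We claim that if $(x_j)_{j=1}^n\in T$ and $v_1,\ldots,v_n\in T$ carry weights $\nu_j$, then there are sets $F_j$ with
\begin{equation}\label{lex}
\nu_j(F_j)\geqslant1/q\quad(j\leqslant n),\qquad(x_1*(v_1|F_1))\cat\cdots\cat(x_n*(v_n|F_n))\in H.
\end{equation}

Fix $j$. Let $x$ and $x'$ be convex combinations of the terms before and after $x_j$, respectively, and let $\alpha,\beta\geqslant0$ have sum $1$. Then
$$\|\alpha(x_j-x)+\beta(x'-x_j)\|\geqslant\max\{\alpha,\beta\}\,\theta\geqslant\theta/2.$$
To see this, use the cut before $x_j$ if $\alpha\geqslant\beta$, and the cut after $x_j$ otherwise. (If $j=1$ or $j=n$, the missing terms are omitted.) The Hahn--Banach theorem gives $\psi_j\in B_{X^*}$ with $\psi_j(x_j-x_i)\geqslant\theta/2$ for $i<j$ and $\psi_j(x_l-x_j)\geqslant\theta/2$ for $l>j$. Choose $F_j$ with $\nu_j(F_j)\geqslant1/q$ so that $\psi_j$ oscillates by at most $\kappa\theta/2$ on $v_j|F_j$.

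Consider a cut of the sequence in \eqref{lex} after a term of its $j$-th block. Let $\phi\in B_{X^*}$ separate the two parts of $v_j|F_j$ by $\theta$, with larger values on the later part. Take $\phi=0$ if the cut is at the end of the block. Put $\chi=\psi_j+\kappa\phi$, and let $z$ and $z'$ be terms before and after the cut. If they lie in different blocks, then
$$\chi(z'-z)\geqslant(1-\kappa)\theta/2-4\kappa\geqslant\theta/8.$$
If both lie in the $j$-th block, then
$$\chi(z'-z)\geqslant\kappa(\kappa\theta-\kappa\theta/2)=\kappa^2\theta/2.$$
Since $\|\chi\|\leqslant2$, the claim follows.

Suppose now that $\rho(H)<\gamma\cdot\gamma$, and let $\lambda$ denote the $\gamma$-layer in $H$. We construct $x_j,v_j,\nu_j$ recursively. After $n$ steps, let $\mathcal A_n$ be the finite, non-empty set of sequences satisfying \eqref{lex}, with $\mathcal A_0=\{\varnothing\}$. Let $\beta_n$ be the maximum of $\lambda$ on $\mathcal A_n$. We maintain the inequality $\rho_T((x_j)_{j=1}^n)>\beta_n$, which holds for $n=0$.

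Choose $x_{n+1}$ with $\rho_T((x_j)_{j=1}^{n+1})\geqslant\beta_n$. The tree of all $v$ with $x_{n+1}*v\in\bigcup_{h\in\mathcal A_n}H_h$ has rank less than $\gamma$. By Lemma \ref{ptak}, there are $v_{n+1}\in T$ and a weight $\nu_{n+1}$ such that $v_{n+1}|F$ is outside this tree whenever $\nu_{n+1}(F)\geqslant1/q$. Each member of $\mathcal A_{n+1}$ therefore has a smaller layer than its initial segment in $\mathcal A_n$. So $\beta_{n+1}<\beta_n$, and the recursion continues. This produces an infinite decreasing sequence of ordinals. The contradiction shows that $\rho(H)\geqslant\gamma\cdot\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{krein}]
The second statement is Proposition \ref{upper}. It shows that $J(A)\leqslant\omega^{\omega^\xi}$ implies $J(\cco A)\leqslant\omega^{\omega^\xi}$, that is, $J(\cco A)\leqslant\Delta(J(A))$. The reverse inequality follows from $J(A)\leqslant J(\cco A)$ and Lemma \ref{square}.
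\end{proof}

\section{A finite Ramsey lemma and the proof of Lemma \ref{base}}\label{technical}

We return to systems, with $a,b$ and $c=a+b-1>0$ fixed. The first step concerns a single finite chain.

\begin{lemma}\label{finite}
Let $0<d<c$ and $K\in\nn$. There are $n\in\nn$ and $\eta>0$ with the following property. Suppose that $s_1<\cdots<s_n$ in a system, and that the sets $D_j\subset\Omega_{s_j}$ have measure at most $d$. Choose $y_j\in\Omega_{s_j}$ independently, with laws $\mu_{s_j}$. Then with probability at least $\eta$, there is a $K$-element set $S\subset\{1,\ldots,n\}$ such that $((s_j,y_j))_{j\in S}$ is coherent and $y_j\notin D_j$ for all $j\in S$.
\end{lemma}

\begin{proof}
Put $\kappa=c-d$, fix an integer $m\geqslant2K/\kappa$, and let $\eta_0=4^{-m}\kappa/2$. By Ramsey's theorem, we can choose $n$ so that every $K$-colouring of the $K$-element subsets of $\{1,\ldots,n\}$ has a homogeneous set of size $2m+1$.

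Say that $j\in S$ is \emph{satisfied in $S$} if the set of $y\in\Omega_{s_j}\setminus D_j$ lying in $E(s_l,s_j)$ for all $l\in S\setminus\{j\}$ has measure at least $\eta_0$. If some $K$-element set has all its members satisfied, independence gives the conclusion with $\eta=\eta_0^K$.

Otherwise, colour each $K$-element set by the position of an unsatisfied member. Take a homogeneous set $W$ of size $2m+1$, say of colour $r$, and let $j$ be its middle element. For $y\in\Omega_{s_j}$, let $u(y)$ be the proportion of the $m$ indices $l<j$ in $W$ with $y\in E(s_l,s_j)$. Define $v(y)$ in the same way for $l>j$. The function $u+v-1_{D_j}$ is at most $2$ and has mean at least $1+\kappa$. Hence it is at least $1+\kappa/2$ on a set of measure at least $\kappa/2$.

For $y$ in this set, $y\notin D_j$ and $u(y),v(y)\geqslant\kappa/2$. Thus $y\in E(s_l,s_j)$ for at least $K$ indices $l\in W$ on each side of $j$. We can therefore find a $K$-element set $S\subset W$, with $r$-th member $j$, such that $y\in E(s_l,s_j)$ for all $l\in S\setminus\{j\}$. There are at most $4^m$ possibilities for $S$, so $j$ is satisfied in one of them. This contradicts the choice of $W$.
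\end{proof}

We will apply Lemma \ref{finite} to random representatives of $n$ long blocks, and then enlarge each representative to a long coherent sequence. As in the Ramsey arguments of \cite{CJ,CD}, each block is first stabilized against the earlier ones.

\begin{proof}[Proof of Lemma \ref{base}]
Let $d$, $P$, $\zeta$, $V^i$, and $\alpha_i$ be as in $(*_1)$. Choose $k\in\nn$ such that $\rho(G(V^i))<\omega^{\alpha_i}k$ for all $i\leqslant N$. Let $\lambda_i$ be the $\omega^{\alpha_i}$-layer in $G(V^i)$, so that $\lambda_i(\varnothing)<k$.

Call a refinement $Q$ \emph{large} if $\rho(Q)\geqslant\omega^\zeta$. Call a field $D$ on a refinement \emph{null} if $V^i\cap D$ is $\alpha_i$-small for every $i$. Finite unions of null fields are null, and null fields stay null on refinements. To reach a contradiction, assume the following.
\begin{equation}\label{assume}
\text{No large refinement carries a null field all of whose fibres have measure at least $d$.}
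\end{equation}
Let $n$ and $\eta$ be given by Lemma \ref{finite} with $K=Nk$, and put $\ee=\eta/(4n)$.

\medskip
\noindent\emph{Step 1. The blocks.} We construct non-empty chains $w_1,\ldots,w_n$ in $P$ such that $w_1\cat\cdots\cat w_j$ is a member of $\ch(P)$ of rank at least $\omega^\zeta(n-j)$. We also construct a weight $\nu_j$ on $w_j$ and a subset $D^j$ of the finite set
$$B_j=\{(t,y):t\in w_j,\ y\in\Omega_t\}.$$
Give $B_j$ the probability measure $m_j$ obtained by choosing $t$ according to $\nu_j$ and then $y$ according to $\mu_t$.

Once $w_1,\ldots,w_{j-1}$ are known, define
$$q_j=2^{2n+|w_1|+\cdots+|w_{j-1}|},\qquad H^i_j=\bigcup_hG(V^i)_h.$$
Here $h$ runs over the finitely many members of $G(V^i)$ with all terms in $B_1\cup\cdots\cup B_{j-1}$, and $G(V^i)_h$ is the tree of Proposition \ref{facts}(v) for $\gamma=\omega^{\alpha_i}$. Thus $\rho(H^i_j)<\omega^{\alpha_i}$. Call a set $Z$ of points of $P$ \emph{$j$-thin} if $G(Z\cap V^i)\subset H^i_j$ for every $i$. Subsets of $j$-thin sets are $j$-thin. The construction will satisfy three conditions.
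\begin{enumerate}[(a)]
\item For each term $s$ of an earlier block, the set $E(t,s)$ is the same for all $t\in w_j$.
\item Every fibre of $D^j$ has measure at most $d$.
\item Every union of at most $q_j$ many $j$-thin subsets of $B_j\setminus D^j$ has $m_j$-measure less than $3\ee$.
\end{enumerate}

Consider the elements $t\in P$ for which $w_1\cat\cdots\cat w_{j-1}\cat(t)$ is a chain of rank at least $\omega^\zeta(n-j)$. By Proposition \ref{facts}(iv), they form a large set. By Corollary \ref{absorb}(ii), it has a large subset $R$ on which $E(t,s)$ is independent of $t$, for each term $s$ of an earlier block.

Let $\sigma$ be the supremum of the numbers $r\geqslant0$ such that some large refinement of $R$ carries a null field with all fibres of measure at least $r$. Choose a large refinement $\pi:Q\to R$ and a null field $D$ on $Q$ with all fibres of measure greater than $\sigma-\ee$. By \eqref{assume}, the set $\{t\in Q:\mu_t(D_t)\geqslant d\}$ is not large. Its complement is therefore large, and we replace $Q$ by that complement.

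Let $\mathcal S$ be the tree of all sequences $((t_l,Z^1_l,\ldots,Z^{q_j}_l))_{l=1}^r$ such that:
\begin{itemize}
\item $t_1<\cdots<t_r$ in $Q$;
\item $Z^e_l\subset\Omega_{t_l}\setminus D_{t_l}$ for all $e$ and $l$, and $\mu_{t_l}(\bigcup_eZ^e_l)\geqslant2\ee$ for all $l$;
\item for each $e$, the set $\{(\pi(t_l),y):l\leqslant r,\ y\in Z^e_l\}$ is $j$-thin.
\end{itemize}
Sending a sequence to its last node $t_r$ makes $\mathcal S\setminus\{\varnothing\}$ a refinement of $Q$. It carries fields $Z^e$, whose fibre over the sequence above is $Z^e_r$.

A coherent sequence in $Z^e\cap V^i$ lies over initial segments of a single member of $\mathcal S$. Its image in $P$ is therefore contained in a $j$-thin set, and belongs to $H^i_j$. It follows that each $Z^e$ is null. Hence $D\cup\bigcup_eZ^e$ is null, and its fibres have measure greater than $\sigma+\ee$. By the definition of $\sigma$, we must have $\rho(\mathcal S)<\omega^\zeta$.

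Let $\mathcal N\subset\ch(Q)$ be the tree of chains $(t_l)$ underlying members of $\mathcal S$. By Proposition \ref{facts}(ii), $\rho(\mathcal N)<\omega^\zeta$. Lemma \ref{ptak} provides a non-empty chain $w$ in $Q$ and a weight on $w$ under which every subchain belonging to $\mathcal N$ has measure less than $\ee$. Let $w_j$ be the image of $w$ under $\pi$. Transport the weight and the fibres of $D$ to $w_j$ to obtain $\nu_j$ and $D^j$.

The rank condition and conditions (a) and (b) hold by construction. For (c), take a union as described there. The nodes over which its fibre has measure at least $2\ee$ correspond to a subchain of $w$ in $\mathcal N$. They have total weight less than $\ee$, so the union has measure less than $3\ee$.

\medskip
\noindent\emph{Step 2. Random representatives.} Choose points $z_j=(s_j,y_j)\in B_j$ independently, with laws $m_j$. The \emph{type} of a point $(t,y)\in B_j$ is the list of truth values of the following statements:
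\begin{enumerate}[(T1)]
\item $y\in E(s,t)$, for each term $s$ of $w_1,\ldots,w_{j-1}$;
\item $y\in E(s_l,t)$, for each $l>j$;
\item $y_l\in E(t,s_l)$, for each $l>j$.
\end{enumerate}
There are at most $q_j$ types, and the partition of $B_j$ into types depends only on $z_{j+1},\ldots,z_n$. Let $Z_j$ be the set of points of $B_j\setminus D^j$ with the same type as $z_j$.

Condition on $z_{j+1},\ldots,z_n$. By (c), the probability that $z_j\notin D^j$ and $Z_j$ is $j$-thin is less than $3\ee$. So the probability that this happens for some $j$ is less than $3n\ee<\eta$. On the other hand, by (b) we may apply Lemma \ref{finite} conditionally on $s_1,\ldots,s_n$. With probability at least $\eta$, there is a set $S$ of size $Nk$ such that $(z_j)_{j\in S}$ is coherent and $z_j\notin D^j$ for all $j\in S$. We can thus fix an outcome with such a set $S$ for which $Z_j$ is not $j$-thin for any $j\in S$.

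\medskip
\noindent\emph{Step 3. Concatenation.} Let $j<l$ belong to $S$, let $(t,y)\in Z_j$, and let $(t',y')\in Z_l$. We check that these two points form a coherent sequence.

Since $y_j\in E(s_l,s_j)$, statement (T2) for the block $j$ gives $y\in E(s_l,t)$. By (a), this set equals $E(t',t)$. Since $y_l\in E(s_j,s_l)$, statement (T3) for the block $j$ gives $y_l\in E(t,s_l)$. Statement (T1) for the block $l$ then gives $y'\in E(t,t')$, as required.

For each $j\in S$, the set $Z_j$ is not $j$-thin. So there are $i\leqslant N$ and $v_j\in G(Z_j\cap V^i)\setminus H^i_j$. The same $i$ occurs for $k$ indices $j_1<\cdots<j_k$. By the preceding paragraph, each sequence
$$h_r=v_{j_1}\cat\cdots\cat v_{j_r}\qquad(0\leqslant r\leqslant k)$$
belongs to $G(V^i)$. Since $G(V^i)_{h_{r-1}}\subset H^i_{j_r}$, Proposition \ref{facts}(v) gives $\lambda_i(h_r)<\lambda_i(h_{r-1})$ for $1\leqslant r\leqslant k$. This is impossible, because $\lambda_i(h_0)<k$. Hence \eqref{assume} is false, and $(*_1)$ holds.
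\end{proof}

\end{document}
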